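\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A Greedy Proof of Two Bounds for Frameproof Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $w$-frameproof code, no codeword can be assembled coordinate by coordinate from $w$ others. Shangguan, Wang, Ge and Miao proved an upper bound for such codes over small alphabets. They also determined the largest binary codes of length $N<\binom{w+1}{2}$. We derive both results from one short lemma: if the codewords are listed greedily, then each contains a small pattern found in none of its predecessors. The proof needs no induction and no division of the code into classes. It slightly sharpens the first bound and extends the second to every alphabet.
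\end{abstract}

\begin{IEEEkeywords}
Fingerprinting, frameproof code, cover-free family, greedy ordering
\end{IEEEkeywords}

\section{Introduction}

A distributor of digital content can identify its customers by hiding a different word in each copy. Customers who pool their copies may combine these words, and may thereby produce the word of an innocent person. Boneh and Shaw \cite{BS} introduced frameproof codes to make this impossible for small coalitions.

\subsection{Previous work}

Throughout, $N\geq1$ and $q,w\geq2$ are integers. An $(N,n,q)$ code is a set $\C$ of $n$ words of length $N$ over $\{0,1,\ldots,q-1\}$. A set $D$ of words \emph{frames} a word $\vec c$ if in every coordinate some member of $D$ agrees with $\vec c$. The code is \emph{$w$-frameproof} if no codeword is framed by at most $w$ other codewords. Its \emph{representation matrix} has the codewords as columns. A binary representation matrix is put in \emph{standard form} by complementing each row that has more than $n/2$ ones.

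Blackburn \cite{BL} studied these codes over large alphabets. For the binary alphabet, Guo, Stinson and van Trung \cite{GST} showed that $n\leq N$ when $w\geq3$ and $w+1\leq N\leq3w$. Our subject is the following pair of theorems of Shangguan, Wang, Ge and Miao.

\begin{theorem}[{\cite[Theorem III.1]{SWGM}}]\label{oldupper}
Put $B=\binom w2$ and $t=\lceil (q-1)N/B\rceil$. Every $(N,n,q)$ $w$-frameproof code satisfies
$$n\leq\Big(\frac{eqB}{q-1}\Big)^{t}+w.$$
\end{theorem}

\begin{theorem}[{\cite[Theorem IV.1]{SWGM}}]\label{oldbinary}
Every $(N,n,2)$ $w$-frameproof code with $2\leq N<\binom{w+1}{2}$ satisfies $n\leq N$. For $N\geq3$, we have $n=N$ exactly when the standard form of the representation matrix is a permutation matrix.
\end{theorem}

\begin{remark}
The conditions $N\geq2$ and $N\geq3$ are not stated in \cite{SWGM}, but they are necessary. The codes $\{0,1\}$ and $\{00,01\}$ are $w$-frameproof for every $w$. The first has $n>N$. The second has $n=N$ and a constant row.
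\end{remark}

The proof of Theorem \ref{oldupper} in \cite{SWGM} parallels F\"uredi's short argument for cover-free families \cite{F}. It divides the codewords according to whether they own a pattern shared with no other codeword, and bounds the two classes separately. For Theorem \ref{oldbinary}, this is followed by two more lemmas and an induction that deletes rows and columns.

The range in which $n\leq N$ is now known to be longer. Huang and Liu \cite{HL} proved the asymptotic form of the Erd\H{o}s--Frankl--F\"uredi conjecture on cover-free families \cite{EFF}, and Hu and Zhang \cite{HZ} proved its strong form. Together with a reduction from \cite{GSW}, either result shows that the least $N\geq 2$ admitting a binary code with $n>N$ is $(1+o(1))w^2$. Both proofs rely on a structure theorem of Stehl\'ik. We do not recover that longer range.

\subsection{Main results}

We prove both theorems from a single statement, Lemma \ref{main}. It asks only that a pattern of a codeword be absent from the \emph{earlier} codewords. In a greedy order this holds for every codeword, so there is no exceptional class to estimate or to remove by induction. Counting the patterns gives $n\leq(eB)^t$, which implies Theorem \ref{oldupper}. Patterns of size one give
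$$n+\delta\leq(q-1)N+2\qquad\text{whenever }(q-1)N<\tbinom{w+1}{2},$$
where $\delta$ is the diameter of the code. Theorem \ref{oldbinary}, including its equality case, follows from this inequality.

The ingredients of the lemma are classical. Cutting a set into pieces of size $t$ and covering each piece separately goes back to D'yachkov and Rykov \cite{DR} and to Erd\H{o}s, Frankl and F\"uredi \cite{EFF}. The sum $\sum_j((w-j)t+1)$ is the one used in \cite{F} and \cite{SWGM}. Repeatedly removing a largest set occurs in Bassalygo's bound, reported in \cite{DR}, and in Ruszink\'o's compression argument \cite{R}. Our contribution is to continue the greedy choice through the whole code and to observe that every step brings a new pattern.

Section II proves the lemma, and Sections III and IV deduce the two upper bounds. For completeness, Section V proves the existence result of \cite{SWGM}. Section VI contains closing comments. No proof below uses an outside result.

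\section{Preliminaries}

The \emph{support} of a word $\vec c=(c_1,\ldots,c_N)$ is the set of pairs
$$S(\vec c)=\{(i,c_i):c_i\neq0\}.$$
All supports lie in a common set of $(q-1)N$ pairs. A \emph{pattern} is a subset of a support. If $D$ contains the zero word and the supports of its members cover $S(\vec c)$, then $D$ frames $\vec c$.

Renaming the symbols within a coordinate affects neither framing nor Hamming distance. We may therefore take any chosen codeword to be the zero word.

\begin{definition}
A \emph{greedy list} $\vec c_0,\ldots,\vec c_{n-1}$ of a code starts with $\vec c_0=\vec 0$. At each step it appends a remaining codeword whose support has the most pairs not seen so far. We write $S_j=S(\vec c_j)$, and call
$$g_j=|S_j\setminus(S_0\cup\cdots\cup S_{j-1})|$$
the \emph{gain} at step $j$.
\end{definition}

No pair is gained twice, so
\begin{equation}\label{total}
g_1+\cdots+g_{n-1}\leq(q-1)N.
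\end{equation}

\begin{lemma}\label{main}
Let $t\geq1$ be an integer with $(q-1)N<t\binom w2+w$. In a greedy list of an $(N,n,q)$ $w$-frameproof code, every support contains a pattern of size at most $t$ that lies in no earlier support.
\end{lemma}

\begin{proof}
For $S_0$ take the empty pattern. Suppose that $S_k$, with $k\geq1$, has no such pattern. Each of its pairs then lies in an earlier support, so the $k$ predecessors of $\vec c_k$ frame it, and $k>w$. By \eqref{total},
$$\sum_{j=1}^w g_j<t\binom w2+w=\sum_{j=1}^w\big((w-j)t+1\big),$$
so $g_j\leq(w-j)t$ for some $1\leq j\leq w$. The word $\vec c_k$ was a candidate at step $j$. Hence at most $(w-j)t$ pairs of $S_k$ lie outside $S_0\cup\cdots\cup S_{j-1}$. Cut them into at most $w-j$ patterns of size at most $t$, and for each choose a predecessor of $\vec c_k$ whose support contains it. These words and $\vec c_0,\ldots,\vec c_{j-1}$ form a set of at most $w$ other codewords that frames $\vec c_k$, a contradiction.
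\end{proof}

\section{The upper bound}

The general bound comes from counting the patterns supplied by the lemma.

\begin{theorem}\label{upper}
Put $B=\binom w2$ and $t=\lceil(q-1)N/B\rceil$. Every $(N,n,q)$ $w$-frameproof code satisfies
$$n\leq\sum_{s=0}^t\binom Ns(q-1)^s\leq(eB)^t.$$
\end{theorem}

\begin{proof}
Since $(q-1)N\leq tB$, Lemma \ref{main} applies. Its $n$ patterns are distinct, because none lies in an earlier support. The sum counts all possible patterns of size at most $t$, which proves the first inequality. Multiplying its $s$th term by $B^{t-s}\geq1$ shows that it is at most
$$B^t\Big(1+\frac{q-1}{B}\Big)^N\leq B^te^{(q-1)N/B}\leq(eB)^t,$$
which proves the second.
\end{proof}

\begin{remark}
This is Theorem \ref{oldupper} without the factor $(q/(q-1))^t$ and without the term $w$. For fixed $q$, it bounds the asymptotic rate by $O(\log w/w^2)$, as in \cite{SWGM}.
\end{remark}

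\section{The tight bound for short codes}

For $t=1$, Lemma \ref{main} says that every step of a greedy list has positive gain. The first gain can be made equal to the \emph{diameter} of the code, the largest Hamming distance between two codewords.

\begin{theorem}\label{diameter}
Let $\C$ be an $(N,n,q)$ $w$-frameproof code with $n\geq2$ and diameter $\delta$. If $(q-1)N<\binom{w+1}{2}$, then
$$n+\delta\leq(q-1)N+2.$$
\end{theorem}

\begin{proof}
Start a greedy list at one of two codewords at distance $\delta$, so that $g_1=\delta$. As $\binom{w+1}{2}=\binom w2+w$, Lemma \ref{main} applies with $t=1$. The empty pattern lies in $S_0$, so $g_k\geq1$ for every $k\geq1$. Now \eqref{total} gives $\delta+(n-2)\leq(q-1)N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oldbinary}]
We may assume that $n\geq3$. Three binary words cannot be pairwise at distance one, so $\delta\geq2$, and Theorem \ref{diameter} gives $n\leq N$.

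Suppose that $n=N$. Then $\delta=2$, and $3\leq N<\binom{w+1}{2}$ forces $w\geq3$. Let $\vec c$ be a codeword. A second codeword agrees with $\vec c$ in all but at most two coordinates. In one of these coordinates $\vec c$ must differ from all other codewords, since otherwise at most three others would frame it. The corresponding row, in standard form, has its only $1$ in the column of $\vec c$, because $n\geq3$. Each of the $N$ columns has such a row, so the matrix is a permutation matrix. Conversely, a permutation matrix is square.
\end{proof}

\begin{remark}
More generally, $n\leq(q-1)N$ whenever $N\geq2$ and $(q-1)N<\binom{w+1}{2}$. For $\delta\geq2$ this follows from Theorem \ref{diameter}. Otherwise the codewords agree outside a single coordinate, and $n\leq q\leq(q-1)N$. The words of Hamming weight one attain the bound.
\end{remark}

\section{The lower bound}

The remaining theorem of \cite{SWGM} is independent of the upper bounds. We prove it with the same distribution and the same deletion method, and claim no new idea here. See \cite{SWC} for an earlier use of the method and \cite{DDRV} for a refinement.

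\begin{theorem}[{\cite[Theorem V.1]{SWGM}}]
Let $q\leq w+1$ and
$$P=1-\Big(1-\frac{q-1}{w+1}\Big)\Big(\frac{q-1}{w+1}\Big)^w-\frac{q-1}{w+1}\Big(\frac{w}{w+1}\Big)^w.$$
There is an $(N,n,q)$ $w$-frameproof code with $n\geq2^{-(w+1)/w}P^{-N/w}$.
\end{theorem}

\begin{proof}
Give each symbol $a\neq0$ probability $p_a=1/(w+1)$, and give $0$ the remaining probability $p_0$. Then $P=1-\sum_a p_a(1-p_a)^w$. Draw $L=\lceil(2P^N)^{-1/w}\rceil$ words with independent entries from this distribution, and discard every draw that is framed by at most $w$ other draws.

A fixed $w$-tuple of other draws, with repetitions allowed, frames a given draw with probability at most $P^N$. So each draw is discarded with probability at most $(L-1)^wP^N<1/2$, and in some outcome at least $L/2$ draws survive. The survivors are distinct, because equal draws frame each other. They form the required code.
\end{proof}

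\section{Conclusions}

Both upper bounds of \cite{SWGM} follow from the fact that a greedy list of a frameproof code meets a new small pattern at every step. The earlier proof of Theorem \ref{oldupper} was already short, and the saving there is modest: one count replaces two, and the bound improves slightly. The saving is larger for Theorem \ref{oldbinary}, where the induction and its auxiliary lemmas are replaced by adding up the gains. The argument does not narrow the gap between the rates $\Omega(1/w^2)$ and $O(\log w/w^2)$ over a fixed alphabet.

\end{document}
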